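\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fl}{F^{\mathrm{loc}}}
\newcommand{\Fb}{F^{\mathrm{bd}}}
\newcommand{\Au}{A^{u}}
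\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}

\title[Products and the coarse Baum-Connes conjecture]{Products of proper metric spaces and the coarse Baum-Connes conjecture with filtered coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved a product theorem for the coarse Baum-Connes conjecture with filtered coefficients, for metric spaces with bounded geometry. We remove the bounded geometry assumption from both factors, and we show that each of his two hypotheses is necessary in a precise sense. We then construct two spaces with bounded geometry and a separable nuclear $C^*$-algebra $A$ such that both spaces satisfy the coarse Baum-Connes conjecture with coefficients in $A$, while their product does not.
\end{abstract}
\maketitle

\section{Introduction}

The coarse Baum-Connes conjecture \cite{HR} predicts that the assembly map from the coarse $K$-homology of a proper metric space to the $K$-theory of its Roe algebra is an isomorphism. It holds for spaces with finite asymptotic dimension \cite{Yu98}, and for spaces with bounded geometry that coarsely embed into Hilbert space \cite{Yu00}. Surjectivity fails for certain expanders \cite{HLS}. Injectivity fails for large spheres \cite{Yu98} and, by a recent construction, for a space with bounded geometry \cite{OAI}.

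In order to treat products, Zhang \cite{Z1} allowed coefficients in a filtered $C^*$-algebra $A$. We denote the resulting assembly map by
$$\mu_{X,A}:KX_*(X,A)\longrightarrow K_*(C^*_f(X,A)).$$
The space $X$ \emph{satisfies the conjecture with filtered coefficients in $A$} if $\mu_{X,A}$ is an isomorphism. It \emph{satisfies the conjecture with filtered coefficients} if this is so for all $A$. The original conjecture is the case $A=\C$. Write $\Au=\prod^u_{\N}(A\otimes\K)$ for the uniform product, where $\K$ is the algebra of compact operators.

\begin{theorem}[{\cite[Theorem 1.3]{Z1}}]\label{thm-Zhang}
Let $X$ and $Y$ be proper metric spaces with bounded geometry. Suppose that
\begin{enumerate}
\item $\mu_{X,\,C^*_f(Y,A)}$ is an isomorphism;
\item $\mu_{Y,\,\Au}$ is an isomorphism.
\end{enumerate}
Then $\mu_{X\times Y,\,A}$ is an isomorphism.
\end{theorem}

In this paper we determine which of these assumptions are needed. Our first result removes bounded geometry and shows that, given (2), condition (1) is equivalent to the conclusion.

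\begin{theorem}\label{thm-A}
Let $X$ and $Y$ be arbitrary proper metric spaces and let $A$ be a filtered $C^*$-algebra. Put $B=C^*_f(Y,A)$. If $\mu_{Y,\Au}$ is an isomorphism, then there is a commutative diagram
$$\begin{CD}
KX_*(X\times Y,A) @>{\mu_{X\times Y,A}}>> K_*(C^*_f(X\times Y,A))\\
@V{\cong}VV @VV{\cong}V\\
KX_*(X,B) @>{\mu_{X,B}}>> K_*(C^*_f(X,B)).
\end{CD}$$
Thus $\mu_{X\times Y,A}$ is injective, or surjective, if and only if $\mu_{X,B}$ is. In particular, the class of all proper metric spaces satisfying the conjecture with filtered coefficients is closed under products.
\end{theorem}

Condition (2) is forced by a single test space, namely $S=\{1,4,9,\dots\}\subseteq\R$. Let $\square$ be a countably infinite set whose points are at infinite distance from each other.

\begin{theorem}\label{thm-B}
For a proper metric space $Y$ and a filtered $C^*$-algebra $A$, the following are equivalent:
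\begin{enumerate}
\item[(a)] $\mu_{Y,\Au}$ is an isomorphism;
\item[(b)] $\mu_{\square\times Y,A}$ is an isomorphism;
\item[(c)] $\mu_{S\times Y,A}$ is an isomorphism;
\item[(d)] $\mu_{X\times Y,A}$ is an isomorphism for every proper metric space $X$ that satisfies the conjecture with filtered coefficients.
\end{enumerate}
\end{theorem}

Statement (b) is called the consistent conjecture in \cite{Z1}, where (a)$\Rightarrow$(b) is obtained. The statement that one would most like to have asks only that $X$ and $Y$ satisfy the conjecture with coefficients in $A$ itself. This is false, even with bounded geometry and the trivial filtration.

\begin{theorem}\label{thm-C}
Let $A=\bigoplus_{n\geq1}\mathcal O_{2^n+1}$ be the $c_0$-sum of Cuntz algebras, with the trivial filtration. There is a metric space $Y$ with bounded geometry such that $S$ and $Y$ both satisfy the coarse Baum-Connes conjecture with coefficients in $A$, but $\mu_{S\times Y,A}$ is not injective.
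\end{theorem}

The space $S$ satisfies the conjecture with all filtered coefficients. Taking the factors in both orders, we see that neither coefficient algebra in Theorem \ref{thm-Zhang} can be replaced by $A$. Moreover, (b) is equivalent to the quantitative conjecture with coefficients in $A$ by \cite[Theorem 1.3]{Z2}. So the conjecture with coefficients in $A$ does not imply its quantitative version, and the converse of \cite[Theorem 1.1]{Z2} fails.

We do not decide whether the original conjecture, with $A=\C$, is closed under products. By Theorem \ref{thm-B}, a positive answer would make it equivalent to its quantitative version.

Related permanence results are due to Deng and Guo \cite{DG} for coarse fibrations, to Deng and Toyota \cite{DT} for free products, and to Guo, Luo and Wang \cite{GLW} for injectivity on products of fibred coarsely embeddable spaces. Theorem \ref{thm-Zhang} is proved by induction over the skeleta of a Rips complex, and this requires finite dimension. We instead extend Zhang's localization algebras along one direction to functors on separable $C^*$-algebras, in the spirit of \cite{QR,DWW}. The universal coefficient theorem then replaces the induction. The space in Theorem \ref{thm-C} is built by iterating two constructions. One of them is the twisting and averaging construction of \cite{OAI}.

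Section \ref{sec-pre} contains the $K$-theoretic tools. In Section \ref{sec-CBC} we recall the conjecture and construct the functors. Theorems \ref{thm-A} and \ref{thm-B} are proved in Section \ref{sec-prod}, and Theorem \ref{thm-C} in Section \ref{sec-ex}.

\section{Preliminaries}\label{sec-pre}

We begin with a form of the standard rotation argument.

\begin{lemma}\label{lem-rot}
Let $\alpha:C\to D$ be a $*$-homomorphism. Let $v$ be an element of a $C^*$-algebra containing $D$, with $v^*v\alpha(c)=\alpha(c)$ and $v\alpha(c)\in D$ for all $c$. Then $\alpha$ and $\Ad v\circ\alpha$ induce the same map $K_*(C)\to K_*(D)$. The same holds for the induced maps $C/I\to D/J$, if $I$ and $J$ are ideals with $\alpha(I)\cup v\alpha(I)\subseteq J$.
\end{lemma}
\begin{proof}
Let $w_\theta$ be the column with entries $\cos\theta$ and $v\sin\theta$. The maps $c\mapsto w_\theta\alpha(c)w_\theta^*$ form a homotopy of $*$-homomorphisms $C\to M_2(D)$ from $\alpha\oplus0$ to $0\oplus(\Ad v\circ\alpha)$. They send $I$ into $M_2(J)$.
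\end{proof}

\begin{definition}
A \emph{theory} is a contravariant functor $F_*$ from separable $C^*$-algebras to $\Z/2$-graded abelian groups with two properties. It inverts the corner embeddings $D\to D\otimes\K$, and it has natural six-term exact sequences for semi-split extensions. A \emph{morphism of theories} is a natural transformation that commutes with the boundary maps.
\end{definition}

A theory is split exact. By Higson's theorems, a stable and split exact functor to abelian groups is homotopy invariant \cite[Theorem 3.2.2]{H88}, and a stable, split exact, homotopy invariant functor to an additive category factors through $KK$ \cite[Theorem 4.5]{H87}. To accommodate contravariance, apply the first result to $\mathrm{Hom}(F_*,\mathbb Q/\Z)$ and the second to the opposite category. Hence every theory factors through $KK$. So does every morphism of theories, viewed as a functor to the category of homomorphisms of abelian groups. We write $F_*(P)$ for $F_*(C_0(P))$. This is covariant for proper continuous maps and invariant under proper homotopies.

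\begin{lemma}\label{lem-UCT}
Let $\theta$ be a morphism of theories. If $\theta$ is an isomorphism on $c_0=C_0(\square)$, then it is an isomorphism on every separable commutative $C^*$-algebra $D$.
\end{lemma}
\begin{proof}
The cone extension of $c_0$ and the five lemma show that $\theta$ is an isomorphism on $D_0=c_0\oplus(C_0(\R)\otimes c_0)$. Both $K$-groups of $D_0$ are free of countably infinite rank, so there is an exact sequence
$$0\to K_{*+1}(D_0)\xrightarrow{\ \partial\ }K_*(D_0)\to K_*(D)\to0.$$
By the universal coefficient theorem \cite{RS}, $\partial$ is induced by a class in $KK^1(D_0,D_0)$. This class is represented by a semi-split extension $0\to D_0\otimes\K\to E\to D_0\to0$; see \cite[Section 17.6]{Bl}. By the five lemma, $\theta$ is an isomorphism on $E$. The algebras $E$ and $D$ lie in the bootstrap class and have isomorphic $K$-theory, so they are $KK$-equivalent \cite{RS}.
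\end{proof}

\section{The coarse Baum-Connes conjecture with filtered coefficients}\label{sec-CBC}

\subsection{Roe algebras and localization algebras}

Metrics may take the value $\infty$. A \emph{proper} metric space is a separable one whose closed balls are compact. Coarse maps are required to be proper, and products carry the maximum metric. Fix a separable infinite-dimensional Hilbert space $H$. For a proper metric space $P$, put $H_P=\ell^2(Z_P)\otimes H$, where $Z_P$ is a countable dense subset. For a product we use $H_P\otimes H_Q$. An operator on one tensor factor is identified with its amplification.

A \emph{filtration} of a $C^*$-algebra $A\subseteq B(H_A)$ is an increasing family $(A_r)_{r>0}$ of closed self-adjoint subspaces, with dense union, such that $A_rA_s\subseteq A_{r+s}$ \cite{OY}. It is \emph{trivial} if $A_r=A$ for all $r$.

\begin{definition}\label{def-alg}
Let $C^*_f(P,A)_r$ be the space of operators $T$ on $H_P\otimes H_A$ with $\prop(T)\le r$, such that $\chi_KT$ and $T\chi_K$ lie in $\K(H_P)\otimes A_r$ for all compact $K\subseteq P$. The \emph{Roe algebra} $C^*_f(P,A)$ is the closure of the union of these spaces, and it is filtered by them.

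The \emph{localization algebra} $C^*_{L,f}(P,A)$ is the closure of the set of bounded uniformly continuous paths $T:[0,\infty)\to C^*_f(P,A)_r$, with $r$ depending on $T$, such that $\prop(T_t)\to0$.
\end{definition}

The uniform product is $\Au=C^*_f(\square,A)$. Coarse maps act on the $K$-theory of Roe algebras through covering isometries, and close maps act in the same way, by Lemma \ref{lem-rot}.

Let $N_X$ be a locally finite net in $X$. We give the Rips complex $P_k(N_X)$ the metric of \cite[Definition 7.2.8]{WY}. This metric is proper and induces the usual topology, and $P_k(N_X)$ is coarsely equivalent to $X$ \cite[Proposition 7.2.11]{WY}. The inclusions $P_k(N_X)\subseteq P_{k+1}(N_X)$ are $1$-Lipschitz. Taking rational points as dense subsets, we obtain inclusions of the Hilbert spaces as well. Put
$$KX_*(X,A)=\varinjlim_kK_*(C^*_{L,f}(P_k(N_X),A)).$$
The assembly map $\mu_{X,A}$ is induced by evaluation at $t=0$.

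\begin{remark}\label{rem-def}
In \cite{Z1} the paths take values in $C^*_f(P,A)$, so their filtration degree may grow with $t$. The two localization algebras are equal when the filtration is trivial. This covers the original conjecture and Theorem \ref{thm-C}.

For Rips complexes of a net with bounded geometry, the two algebras have the same $K$-theory for every filtration. Indeed, for an infinite uniformly discrete space both give $K_*(\Au)$. The proofs of strong Lipschitz homotopy invariance and of the Mayer-Vietoris sequence in \cite[Section 3.2]{Z1} apply compatibly to both algebras, and one can induct over the finitely many skeleta. Thus Theorem \ref{thm-A} contains Theorem \ref{thm-Zhang}. This comparison is not used below.
\end{remark}

\subsection{Localization algebras of representations}

Fix $A$ and a proper metric space $Q$. For a separable Hilbert space $E$, let $\cK_r(E)$ consist of the operators $T$ on $E\otimes H_Q\otimes H_A$ with propagation at most $r$ along $Q$, such that $\chi_KT,T\chi_K\in\K(E\otimes H_Q)\otimes A_r$ for all compact $K\subseteq Q$. Put
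$$\cM_r(E)=\{T:\ kT,\,Tk\in\cK_r(E)\text{ for all }k\in\K(E)\}.$$
We use the same notation for operators between two different spaces $E$. These spaces are closed and self-adjoint. They are stable under multiplication on either side by bounded operators between the spaces $E$, and $\cM_r$ is stable under bounded countable direct sums. Inserting finite rank projections of $E$ between two factors gives $\cK_r\cM_s\subseteq\cK_{r+s}$, and hence $\cM_r\cM_s\subseteq\cM_{r+s}$.

We treat three settings at once.
\begin{itemize}
\item[(bd)] A path is \emph{admissible} if it is a bounded uniformly continuous function $[0,\infty)\to\cM_r(E)$ for some $r$.
\item[(loc)] We require in addition that the propagation along $Q$ tends to zero.
\item[(pt)] This is (bd) with $Q$ a point and $H_Q$ replaced by $\C$. Here $\cK_r(E)=\K(E)\otimes A_r$.
\end{itemize}

\begin{definition}
Let $\pi$ be a possibly degenerate representation of a separable $C^*$-algebra $D$ on $E$. A \emph{generator} is an admissible path $T$ such that, for some $r$ and all $d\in D$,
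$$\pi(d)T_t,\ T_t\pi(d)\in\cK_r(E)\text{ for all }t,\qquad\|[T_t,\pi(d)]\|\to0.$$
Let $\cL(\pi)$ be the closure of the $*$-algebra of generators. Let $\cI(\pi)$ be the ideal of those $T\in\cL(\pi)$ with $\pi(d)T_t\to0$ for all $d$, and put $\cQ(\pi)=\cL(\pi)/\cI(\pi)$.
\end{definition}

An isometry intertwining $\pi$ with $\pi'$ induces a map $K_*(\cQ(\pi))\to K_*(\cQ(\pi'))$. By Lemma \ref{lem-rot} this map does not depend on the isometry. We can therefore take the direct limit over all representations:
$$F_*(D)=\varinjlim_\pi K_*(\cQ(\pi)).$$
A $*$-homomorphism $\varphi:D'\to D$ acts through the inclusions $\cL(\pi)\subseteq\cL(\pi\circ\varphi)$. In the three settings we denote the functor by $\Fb_*(D;Q,A)$, $\Fl_*(D;Q,A)$ and $F_*(D;A)$.

Let $I$ be an ideal in $D$, and let $(e_n)$ be a quasicentral approximate unit of $I$ with $e_0=0$. A \emph{slow path} $(e_t)$ is the piecewise linear path passing through $e_n$ at time $t_n$, where $t_0=0$ and $t_n$ increases as fast as required. Countably many conditions that hold as $t\to\infty$ for each fixed $e_n$ can be arranged to hold along a slow path.

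\begin{proposition}\label{prop-theory}
In each setting, $F_*$ is a theory.
\end{proposition}
\begin{proof}
\emph{Stability.} Every representation of $D\otimes\K$ is contained in one of the form $\pi\otimes\mathrm{id}$. The map $T\mapsto T\otimes1$ induces an injection $\cQ(\pi)\to\cQ(\pi\otimes\mathrm{id})$. Let $T$ be a generator for $\pi\otimes\mathrm{id}$. Its corner $T_{11}$ is a generator for $\pi$. Commuting $T$ past the factors of $d_1d_2\otimes e_{ij}=(d_1\otimes e_{i1})(d_2\otimes e_{1j})$ shows that $T-T_{11}\otimes1\in\cI(\pi\otimes\mathrm{id})$. So the injection is onto, and we obtain an isomorphism $F_*(D)\to F_*(D\otimes\K)$. Its composite with restriction to the corner is the identity.

\emph{Exactness.} Let $0\to I\to D\xrightarrow{q}D/I\to0$ have a completely positive contractive section $s$. Let $T$ be a generator for $\pi|_I$. Along a slow path, $T_t$ asymptotically commutes with $\pi(e_t)$ and $\pi(e_td)$ for all $d\in D$. Hence $\pi(e_t)T_t$ is a generator for $\pi$, and it agrees with $T$ modulo $\cI(\pi|_I)$. This gives an exact sequence
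\begin{equation}\label{eq-ses}
0\to\cN(\pi)/\cI(\pi)\to\cQ(\pi)\to\cQ(\pi|_I)\to0,
\end{equation}
where $\cN(\pi)=\{T\in\cL(\pi):\pi(i)T_t\to0\text{ for all }i\in I\}$. Every representation of $I$ extends to $D$. So it suffices to prove that the natural map
\begin{equation}\label{eq-exc}
F_*(D/I)\to\varinjlim_\pi K_*(\cN(\pi)/\cI(\pi))
\end{equation}
is bijective.

The generators lying in $\cN(\pi)$ are dense in it. Indeed, let $T\in\cN(\pi)$, and let $T'$ be a generator within $\varepsilon$ of $T$. Choose a slow path with $\sup_t\|\pi(e_t)T_t\|<\varepsilon$. Then $(1-\pi(e_t))T'_t$ is a generator in $\cN(\pi)$ within $2\varepsilon$ of $T$.

By Stinespring's theorem there are a representation $\rho$ of $D/I$ and an isometry $W$ with $W^*\rho(\cdot)W=\pi\circ s$. Put $R(d)=\rho(q(d))W-W\pi(d)$. Then
$$R(d)^*R(d)=\pi\big(sq(d^*d)-sq(d^*)d-d^*sq(d)+d^*d\big)\in\pi(I).$$
By polar decomposition, $R(d)=w\pi(i)$ with $w$ bounded and $i\in I$. For a generator $T\in\cN(\pi)$, the operators $R(d)T_t$ and $T_tR(d)^*$ therefore lie in $\cK_r$ and tend to zero. It follows that $\Ad W$ maps $\cN(\pi)$ into $\cL(\rho)$ and $\cI(\pi)$ into $\cI(\rho)$. It also follows that the off-diagonal path $WT$ lies in $\cN(\pi\oplus\rho q)$. By Lemma \ref{lem-rot}, the maps $T\mapsto T\oplus0$ and $T\mapsto0\oplus WTW^*$ agree on the $K$-theory of the quotients. Hence \eqref{eq-exc} is surjective.

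Suppose that $x\in K_*(\cQ(\rho_0))$ becomes zero in $K_*(\cN(\rho_0q\oplus\pi)/\cI(\rho_0q\oplus\pi))$. Applying $\Ad(1\oplus W)$ shows that $x$ becomes zero in $K_*(\cQ(\rho_0\oplus\rho))$. Hence \eqref{eq-exc} is injective.
\end{proof}

Both \eqref{eq-ses} and \eqref{eq-exc} are induced by inclusions. So the six-term sequences are also natural when the setting is enlarged.

Now let $P$ be a proper metric space, and let $\pi_P$ be the representation of $C_0(P)$ on $H_P$. Let $\cL^b(P)\subseteq\cL(\pi_P)$ be the closure of the generators whose propagation along $P$ is bounded in $t$. Let $\cL^0(P)$ be the closure of those for which it also tends to zero. The latter condition by itself implies asymptotic commutation with $C_0(P)$ \cite[Lemma 6.1.2]{WY}. Therefore
\begin{equation}\label{eq-L0}
\cL^0(P)=C^*_{L,f}(P\times Q,A)\ \text{ in (loc)},\qquad\cL^0(P)=C^*_{L,f}(P,A)\ \text{ in (pt)}.
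\end{equation}

\begin{proposition}\label{prop-id}
In each setting the maps $K_*(\cL^0(P))\to K_*(\cL^b(P))\to F_*(P)$ are isomorphisms. Evaluation at zero thus defines a homomorphism
$$\ev:F_*(P)\to K_*(C^*_f(P\times Q,A)),$$
and it is natural for continuous coarse maps in the variable $P$.
\end{proposition}
\begin{proof}
\emph{Step 1: $\cL^0(P)\to\cQ(\pi_P)$ is onto.} Choose locally finite partitions of unity $\sum_i\phi_{n,i}^2=1$ whose supports have diameter at most $1/n$. Put $\Phi_n(T)=\sum_i\phi_{n,i}T\phi_{n,i}$. This is a compression of an amplification of $T$. So $\Phi_n$ preserves $\cM_r$ and does not increase propagation along $Q$. For a generator $T$ and $f\in C_c(P)$, the finite sum
$$f\,(\Phi_n(T_t)-T_t)=\sum_if\phi_{n,i}[T_t,\phi_{n,i}]$$
tends to zero. Interpolating linearly and slowly between the paths $\Phi_n(T_t)$ gives an element of $\cL^0(P)$ that agrees with $T$ modulo $\cI(\pi_P)$.

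\emph{Step 2: the kernels $J$ of $\cL^0(P)\to\cQ(\pi_P)$ and of $\cL^b(P)\to\cQ(\pi_P)$ have zero $K$-theory.} Take a slow path $e_t\in C_c(P)$ that is eventually $1$ on each compact set. Cutting down by $1-e_t$ on both sides, as in the previous proof, shows that the following generators are dense in $J$: those with $\chi_KT_t=T_t\chi_K=0$ for each compact $K$ and all large $t$. Hence $\alpha(T)_t=\bigoplus_{n\ge0}T_{t+n}$ defines an endomorphism of $J$, after identifying $H\otimes\ell^2$ with $H$. By uniform continuity, $\alpha$ is homotopic to $\alpha'(T)_t=\bigoplus_{n\ge0}T_{t+n+1}$. On the other hand $\alpha_*=\mathrm{id}+\alpha'_*$. So $K_*(J)=0$.

\emph{Step 3: $K_*(\cQ(\pi_P))\to F_*(P)$ is bijective.} A zero summand does not change $\cQ(\pi)$, so let $\pi$ be a non-degenerate representation on $E$. For each $n$, take a locally finite Borel partition of $P$ into sets $U$ of diameter at most $1/n$. Choose $z_U\in Z_P$ within $1/n$ of $U$. Let $V_n$ embed each $\chi_UE$ isometrically into $\delta_{z_U}\otimes H_{n,U}$, where the $H_{n,U}\subseteq H$ are mutually orthogonal and infinite-dimensional. Rotating from $V_n$ to $V_{n+1}$ gives a Lipschitz path of isometries $V_t:E\to H_P$. It has propagation at most $2$, and it asymptotically intertwines $\pi$ and $\pi_P$.

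Thus $\Ad V$ maps $\cQ(\pi)$ to $\cQ(\pi_P)$. By Lemma \ref{lem-rot}, a class $x$ and its image $(\Ad V)_*x$ agree in $K_*(\cQ(\pi\oplus\pi_P))$. This proves surjectivity. For injectivity, construct $V$ for $\pi_P\oplus\pi$. By the same lemma, the composite $\cQ(\pi_P)\to\cQ(\pi_P\oplus\pi)\to\cQ(\pi_P)$ is the identity on $K$-theory.

Finally, let $g:P\to P'$ be continuous and coarse, and construct $V$ for the representation $\pi_P\circ g^*$ of $C_0(P')$. Then $\Ad V$ maps $\cL^b(P)$ to $\cL^b(P')$ and induces $F_*(g)$. Since $V_0$ is a covering isometry for $g$, the map $\ev$ is natural.
\end{proof}

\begin{lemma}\label{lem-disc}
In the settings \textup{(bd)} and \textup{(pt)}, $\ev$ is an isomorphism when $P$ is $\square$ or a point. In particular, $F_*(\mathrm{pt};A)=K_*(A)$.
\end{lemma}
\begin{proof}
Here $\cL^b(P)$ is the closure of all bounded uniformly continuous paths in the spaces $C^*_f(P\times Q,A)_r$. Evaluation is split by the constant paths. Its kernel has zero $K$-theory by the swindle $T\mapsto\bigoplus_{n\ge0}T_{t-n}$, where $T_t=0$ for $t\le0$.
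\end{proof}

\subsection{The assembly map}

By \eqref{eq-L0} and Proposition \ref{prop-id},
\begin{equation}\label{eq-KX}
KX_*(X,A)=\varinjlim_kF_*(P_k(N_X);A),\qquad\mu_{X,A}=\varinjlim_k\ev.
\end{equation}
Coarse maps induce simplicial maps of Rips complexes, and close maps induce linearly homotopic ones. So $\mu$ is natural for closeness classes of coarse maps. It is additive for the union of two spaces at infinite distance. Since $P_k(\square)=\square$, the map $\mu_{\square,A}$ is an isomorphism for every $A$.

\begin{lemma}\label{lem-exh}
Let $(N,d)$ be a uniformly discrete proper metric space, and let $d_1\ge d_2\ge\dots\ge d$ be metrics on $N$. Suppose that for each $r$ there are $m$ and $s$ such that $d(x,y)\le r$ implies $d_m(x,y)\le s$. Then $\mu_{(N,d),A}=\varinjlim_m\mu_{(N,d_m),A}$.
\end{lemma}
\begin{proof}
The Rips complexes of the metrics $d_m$ and those of $d$ are mutually cofinal. The Roe algebra of $(N,d)$ is the closure of the increasing union of the Roe algebras of $(N,d_m)$. Now use \eqref{eq-KX} and continuity of $K$-theory.
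\end{proof}

\section{Product metric spaces}\label{sec-prod}

\subsection{The two sides of the assembly map for a product}

The next two lemmas adapt arguments from \cite[Section 4]{Z1}.

\begin{lemma}\label{lem-Rips}
We have $KX_*(X\times Y,A)=\varinjlim_kF_*(P_k(N_X)\times P_k(N_Y);A)$, and under this identification $\mu_{X\times Y,A}=\varinjlim_k\ev$.
\end{lemma}
\begin{proof}
Regard the points of a Rips complex as probability measures. Taking products and taking marginals give continuous coarse maps
$$P_k(N_X)\times P_k(N_Y)\rightleftarrows P_k(N_X\times N_Y),$$
compatible with increasing $k$. One composite is the identity. The other is properly homotopic to the identity, by linear homotopies inside simplices. Apply homotopy invariance and Proposition \ref{prop-id}.
\end{proof}

\begin{lemma}\label{lem-Fub}
Let $B=C^*_f(Y,A)$. The inclusion $C^*_f(X,B)\subseteq C^*_f(X\times Y,A)$ induces an isomorphism on $K$-theory.
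\end{lemma}
\begin{proof}
Take a locally finite Borel partition $(U_i)$ of $X$ into sets of diameter at most $1$. Choose orthonormal vectors $\xi_i\in H_X$, each supported at a point within distance $1$ of $U_i$. An isometry $H_X\otimes H\to H$ gives an isometry $J:H_X\otimes H_Y\to H_Y$ with propagation zero along $Y$. Define an isometry $V$ of $H_X\otimes H_Y$ by
$$V(\xi\otimes\eta)=\xi_i\otimes J(\xi\otimes\eta)\qquad\text{for }\xi\in\chi_{U_i}H_X.$$
If $T\in C^*_f(X\times Y,A)_r$, then $J\chi_{U_i}T\chi_{U_j}J^*\in B_r$ for all $i,j$. So $\Ad V$ maps $C^*_f(X\times Y,A)$ into $C^*_f(X,B)$.

Left multiplication by $V$ preserves $C^*_f(X\times Y,A)$, since $V$ has finite propagation. It also preserves $C^*_f(X,B)$. Indeed, for $\xi\in\chi_{U_i}H_X$ and $b\in B_r$ we have
$$V(\xi\zeta^*\otimes b)=\xi_i\zeta^*\otimes J(\xi\otimes\cdot)\,b\in\K(H_X)\otimes B_r.$$
By Lemma \ref{lem-rot}, $\Ad V$ is inverse to the inclusion on $K$-theory.
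\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{thm-main}
If $\mu_{\square\times Y,A}$ is an isomorphism, then the conclusion of Theorem \ref{thm-A} holds for every proper metric space $X$.
\end{theorem}
\begin{proof}
Put $Q_l=P_l(N_Y)$ and $B=C^*_f(Y,A)$. Conjugation by a covering isometry for the coarse equivalence $Q_l\to Y$ gives a morphism of theories $\Fl_*(-;Q_l,A)\to\Fb_*(-;Y,A)$. By Lemma \ref{lem-rot}, these morphisms are compatible with increasing $l$. Moreover, $\K(E)\otimes B_r$ is contained in the space $\cK_r(E)$ formed with $Q=Y$. So the setting (pt) for $B$ is contained in the setting (bd) for $(Y,A)$. We obtain two morphisms of theories
$$\varinjlim_l\Fl_*(-;Q_l,A)\xrightarrow{\ \theta\ }\Fb_*(-;Y,A)\xleftarrow{\ \sigma\ }F_*(-;B).$$

Evaluate them on $c_0$. We have $\square\times Q_l=P_l(\square\times N_Y)$. By \eqref{eq-L0}, Proposition \ref{prop-id} and Lemma \ref{lem-disc}, the map $\theta$ becomes $\mu_{\square\times Y,A}$, which is an isomorphism by hypothesis. The map $\sigma$ becomes the isomorphism of Lemma \ref{lem-Fub} for $X=\square$. By Lemma \ref{lem-UCT}, $\theta$ and $\sigma$ are isomorphisms on all separable commutative $C^*$-algebras.

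For $P=P_k(N_X)$ we therefore have a commutative diagram
$$\begin{CD}
\varinjlim_lK_*(C^*_{L,f}(P\times Q_l,A)) @>{\theta}>> \Fb_*(P;Y,A) @<{\sigma}<< K_*(C^*_{L,f}(P,B))\\
@VVV @VV{\ev}V @VVV\\
K_*(C^*_f(P\times Y,A)) @= K_*(C^*_f(P\times Y,A)) @<<< K_*(C^*_f(P,B)).
\end{CD}$$
All horizontal maps are isomorphisms, the lower right one by Lemma \ref{lem-Fub}. The diagram is compatible with increasing $k$. In the limit, the right column becomes $\mu_{X,B}$. By Lemma \ref{lem-Rips}, the left column becomes $\mu_{X\times Y,A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Since $\square\times\square\cong\square$, Theorem \ref{thm-main} applies with $\square$ as the second factor. It gives an identification of assembly maps
\begin{equation}\label{eq-cons}
\mu_{\square\times Y,A}\cong\mu_{Y,\Au}
\end{equation}
for every $Y$ and $A$. So the hypotheses of Theorems \ref{thm-A} and \ref{thm-main} are equivalent.
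\end{proof}

\begin{lemma}\label{lem-S}
The space $S$ satisfies the conjecture with filtered coefficients. If $\mu_{S\times Y,A}$ is injective, or surjective, then so is $\mu_{\square\times Y,A}$.
\end{lemma}
\begin{proof}
Let $S_m$ be the set $S$ with its usual metric on the first $m$ points, and with all other non-zero distances infinite. Each $S_m$ is coarsely equivalent to $\square$, so the first claim follows from Lemma \ref{lem-exh}.

Let $\cH(Z)$ denote the kernel of $\mu_{Z\times Y,A}$; the argument for the cokernel is the same. Suppose that $\cH(S)=0$. Lemma \ref{lem-exh}, applied to $S\times N_Y$, gives $\varinjlim\cH(S_m)=0$. Up to coarse equivalence, $S_m\to S_{m+1}$ is the map $\mathrm{pt}\sqcup\mathrm{pt}\sqcup\square\to\mathrm{pt}\sqcup\square$ that merges the two points. It acts on $\cH$ by $(a,b,c)\mapsto(a+b,c)$. The first summand $\cH(\mathrm{pt})$ therefore injects into the limit, so it is zero. Then all connecting maps are injective, and $\cH(\square)=\cH(S_1)=0$.
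\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The equivalence (a)$\Leftrightarrow$(b) follows from \eqref{eq-cons}. Theorem \ref{thm-main} gives (b)$\Rightarrow$(d). Lemma \ref{lem-S} gives (d)$\Rightarrow$(c)$\Rightarrow$(b).
\end{proof}

We record two applications. Neither assumes bounded geometry.

\begin{corollary}
Suppose that $X$ satisfies the conjecture with filtered coefficients, and that $Y$ is a proper metric space with finite asymptotic dimension. Then $X\times Y$ satisfies the coarse Baum-Connes conjecture.
\end{corollary}
\begin{proof}
The space $S\times Y$ has finite asymptotic dimension, so it satisfies the original conjecture \cite[Theorem 7.1]{Yu98}. Apply (c)$\Rightarrow$(d) with $A=\C$.
\end{proof}

\begin{corollary}
Let $X_1,X_2,\dots$ be pointed, uniformly discrete, proper metric spaces that satisfy the conjecture with filtered coefficients. Let $X$ be the set of sequences $(x_i)$ with $x_i$ equal to the base point for almost all $i$. For $x\ne y$, put $d(x,y)=\max\{i+d_{X_i}(x_i,y_i):x_i\ne y_i\}$. Then $X$ satisfies the conjecture with filtered coefficients.
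\end{corollary}
\begin{proof}
Let $d_m(x,y)=d(x,y)$ if $x_i=y_i$ for all $i>m$, and let $d_m(x,y)=\infty$ otherwise. Then $(X,d_m)$ is coarsely equivalent to the product of $X_1\times\dots\times X_m$ with a subset of $\square$. Apply Theorem \ref{thm-A} and Lemma \ref{lem-exh}.
\end{proof}

\section{A counterexample with fixed coefficients}\label{sec-ex}

We deduce Theorem \ref{thm-C} from the following result.

\begin{theorem}\label{thm-Y}
There is a metric space $Y$ with bounded geometry and finite distances with the following property. For every filtered $C^*$-algebra $B$, the map $\mu_{Y,B}$ is surjective, and it is injective if and only if $K_*(B)\otimes\Z[\frac12]=0$.
\end{theorem}

The space will represent the direct limit of a sequence of graphs. At each step we kill the $K$-theory of the Roe algebra. We also make the coarse $K$-homology factor through a space built from finitely many cells and a half-infinite cylinder. A winding number ensures that one copy of $K_*(B)$ survives.

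\subsection{Charged graphs}

A \emph{charged graph} is a connected graph $G$ of bounded degree, together with a bounded antisymmetric integer-valued function $a$ on its oriented edges. The \emph{charge} of a path is the sum of $a$ along it. We require that, for each $L$, only finitely many closed paths of length at most $L$ have non-zero charge. We write $G\subseteq G'$ if $G$ is a subgraph of $G'$ and the charges agree on $G$.

The basic example is the square grid $\Z^2$, where $a$ counts signed crossings of a horizontal ray starting at $(\frac12,\frac12)$. The charge of a closed path is its winding number around that point.

The construction in the next lemma is that of \cite{OAI}, where the base is a sequence of discs. We apply it over $G\times\N$ and with coefficients.

\begin{lemma}\label{lem-twist}
Every charged graph $G$ is contained in a charged graph $G'$ such that $K_*(C^*_f(G,B))\to K_*(C^*_f(G',B))$ is zero for all $B$.
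\end{lemma}
\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $\Gamma=SL_3(\Z)$. Put $\Gamma_n=SL_3(\Z/2^n)$, with $\Gamma_0$ trivial. The reductions $\Gamma\to\Gamma_n$ are onto, and the kernel of $\Gamma_{n+1}\to\Gamma_n$ has at most $2^9$ elements. Choose a transcendental $2$-adic unit $\tau$, and put $g=\mathrm{diag}(\tau,\tau^{-1},1)$.

The vertices of $G'$ are the triples $(x,n,\gamma)$ with $x\in G$, $n\ge0$ and $\gamma\in\Gamma_n$. Such a vertex is joined to
\begin{itemize}
\item $(x,n,s\gamma)$ for $s\in\Sigma$, with charge $0$;
\item $(x,n-1,\gamma\bmod2^{n-1})$ if $n\ge1$, with charge $0$;
\item $(y,n,\gamma g^{a(x,y)})$ for each neighbour $y$ of $x$, with charge $a(x,y)$.
\end{itemize}
This graph is connected, has bounded degree, and contains $G$ as the level $n=0$.

Consider a closed path of length at most $L$ with charge $m\ne0$. Its projection to $G$ has the same charge, so it lies in a finite set depending only on $L$. Let $n$ be the lowest level that the path meets. Reduction modulo $2^n$ gives $w\gamma g^m=\gamma$ in $\Gamma_n$, for some $w\in\Gamma$ of length at most $L$. Hence
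$$\tau^m+\tau^{-m}+1\equiv\mathrm{tr}(w^{-1})\pmod{2^n}.$$
Only finitely many pairs $(m,w)$ can occur. For each of them the two sides are distinct $2$-adic integers, because $\tau$ is transcendental. So $n$ is bounded in terms of $L$, and $G'$ is a charged graph.

For $u=(x,n)\in G\times\N$, let $\xi_u$ be the normalized constant function on the fibre $\Gamma_n$ over $u$. Define an isometry $V:\ell^2(G\times\N)\to\ell^2(G')$ by $V\delta_u=\xi_u$. Let $M=\frac12(1+|\Sigma|^{-1}\sum_{s\in\Sigma}s)$ act on the fibres by left translation. Then $M$ has propagation at most $1$, and $M^j\to VV^*$ in norm by property (T).

If $u$ and $v$ are adjacent, there is a contraction $O_{uv}$ between their fibres, of propagation at most $1$, with $O_{uv}\xi_v=\xi_u$. It is a right translation, a normalized pull-back, or the adjoint of one. Composing, we get such contractions of propagation at most $r$ whenever $d(u,v)\le r$. For $T\in C^*_f(G\times\N,B)_r$, the matrix $\widetilde T=(O_{uv}\otimes T_{uv})$ is bounded, since $G\times\N$ has bounded degree. It lies in $C^*_f(G',B)_r$, and
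$$VTV^*=VV^*\widetilde TVV^*=\lim_jM^j\widetilde TM^j\in C^*_f(G',B).$$
On $G\times\{0\}$ the isometry $V$ is the inclusion. So the map in the statement factors through $K_*(C^*_f(G\times\N,B))$. This group is zero by the Eilenberg swindle that sums all translates of an operator along $\N$.
\end{proof}

Let $G$ be a charged graph, let $k\ge1$, and put $P=P_k(G)$. Omit the finitely many vertices that lie on a closed path of length at most $3k$ with non-zero charge. Let $P'\subseteq P$ be the subcomplex spanned by the remaining vertices. For an edge $(x,y)$ of $P'$, let $a(x,y)$ be the charge of any path of length at most $k$ from $x$ to $y$. This is a well-defined bounded simplicial cocycle on $P'$. The set $P\setminus P'$ is a finite union of open simplices.

\begin{lemma}\label{lem-cone}
For every charged graph $G$ and every $k\ge1$, there is a charged graph $G'\supseteq G$ with the following property. If $K_*(B)$ is a $2$-primary torsion group, then so is the image of $F_*(P_k(G);B)$ in $KX_*(G',B)$.
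\end{lemma}
\begin{proof}
Let $\nu$ bound the number of vertices of a simplex of $P$. Consider the pairs $(p,n)$, where $n\ge0$ and $p\in P'$ has all barycentric coordinates in $2^{-n}\Z$. For $n=0$ these are vertices of $G$, and we add the others to $G$. Join distinct pairs $(p,n)$ and $(p',n')$ if $p$ and $p'$ lie in a common simplex of $P'$ and
$$|n-n'|\le1,\qquad\|p-p'\|_\infty\le3\cdot2^{-\min(n,n')}.$$
The resulting graph $G'$ has bounded degree. Any point of a simplex can be rounded, within that simplex, to a point of level $n$ at distance at most $2^{-n}$. Hence $G'$ is connected.

For each $p$ choose a vertex $v(p)$ at which $p$ has positive coordinate. Give the edge above the charge $a(v(p),v(p'))$. A closed path of length at most $L$ in $G'$ projects under $v$ to a closed path of length at most $kL$ in $G$, with the same charge. If this charge is non-zero, the projection lies in a finite set depending only on $L$.

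It remains to bound the lowest level $n$ met by the path. Suppose that $3L\cdot2^{-n}<1/\nu$. The first point of the path has coordinate at least $1/\nu$ at some vertex $v_0$. Then all points of the path have positive coordinate at $v_0$. By the cocycle identity, each edge has charge $a(v_0,v(p'))-a(v_0,v(p))$, so the total charge is zero. Thus $G'$ is a charged graph.

Let $W=P\cup(P'\times[0,\infty))$, glued along $P'\times\{0\}$. Define $h:W\to G'$ as follows. Send a point of $P$ to a vertex of its carrier. Send $(p,t)$ to a rounding of $p$ at level $\lfloor t\rfloor$ in the carrier of $p$. Preimages of finite sets are relatively compact. Each $w\in W$ has a neighbourhood that $h$ maps into the $k$-ball around $h(w)$.

Take a locally finite partition of unity $(\phi_i)$ subordinate to such neighbourhoods of points $w_i$. Then $\tilde h=\sum_i\phi_i\,\delta_{h(w_i)}$ is a proper continuous map $W\to P_{2k}(G')$. For $w\in P$, both $w$ and $\tilde h(w)$ are supported in the $k$-ball around $h(w)$. So $\tilde h|_P$ is properly homotopic to the inclusion, and $F_*(P;B)\to KX_*(G',B)$ factors through $F_*(W;B)$.

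The algebra $C_0(P'\times[0,\infty))$ is contractible, so $F_*(W;B)\cong F_*(P\setminus P';B)$. Each of the finitely many open simplices of $P\setminus P'$ contributes a shifted copy of $K_*(B)$. The six-term sequences now show that this group is $2$-primary torsion.
\end{proof}

\begin{lemma}\label{lem-wind}
If a charged graph $G$ contains the grid $\Z^2$ with its standard charge, then $F_*(\R^2;B)\to F_*(P_k(G);B)$ is injective for all $k\ge2$. Here $\R^2\to P_k(G)$ is the simplicial map obtained by triangulating the squares.
\end{lemma}
\begin{proof}
The cocycle $a$ is represented by a continuous map $u:P'\to S^1$. The winding number of $u$ along a closed edge path is the charge of that path. Let $\rho:P\to[0,\infty)$ be proper and continuous, and zero near the closure of $P\setminus P'$. Then $\rho u:P\to\C=\R^2$ is proper and continuous. The composite $\R^2\to P\to\R^2$ has winding number $\pm1$ along the boundary of a large square. So it has degree $\pm1$ and is a $KK$-equivalence.
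\end{proof}

\subsection{Passage to a single space}

\begin{lemma}\label{lem-real}
Let $Z_1,Z_2,\dots$ be infinite connected graphs of bounded degree. Let $f_j:Z_j\to Z_{j+1}$ be Lipschitz maps, each with fibres of bounded cardinality. Then there is a metric space $Y$ with bounded geometry and finite distances such that, for all $B$, the map $\mu_{Y,B}$ has the same kernel and cokernel as $\varinjlim_j\mu_{Z_j,B}$.
\end{lemma}
\begin{proof}
Let $Y=\bigsqcup_jZ_j$. Give the edges of $Z_j$ length $j$, join each $z\in Z_j$ to $f_j(z)$ by an edge of length $j+1$, and take the path metric. For each $r$, the edges of length at most $r$ form a graph of bounded degree. So $Y$ has bounded geometry.

Let $d_m$ be the path metric that uses only edges of length at most $m$. Then $(Y,d_m)$ is coarsely equivalent to $Z_m\sqcup\square$. On $Z_m$, the identity map $(Y,d_m)\to(Y,d_{m+1})$ is close to $f_m$. Since $\mu_{\square,B}$ is an isomorphism, the kernel and cokernel for $(Y,d_m)$ are those for $Z_m$, compatibly with the connecting maps. Apply Lemma \ref{lem-exh}.
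\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Y}]
Let $G_1=\Z^2$ with its standard charge. Obtain $G_{j+1}\supseteq G_j$ by applying Lemma \ref{lem-cone} with $k=j$, and then Lemma \ref{lem-twist}. Put $\Lambda=\varinjlim_jKX_*(G_j,B)$. Every element of $\Lambda$ is represented on some $P_j(G_j)$. So $\Lambda$ is $2$-primary torsion whenever $K_*(B)$ is. By Lemma \ref{lem-wind}, $\Lambda$ contains $F_*(\R^2;B)\cong K_*(B)$. Therefore
\begin{equation}\label{eq-Lambda}
\Lambda\otimes\Z[\tfrac12]=0\quad\Longleftrightarrow\quad K_*(B)\otimes\Z[\tfrac12]=0.
\end{equation}

Let $q:\Z^2\to\Z^2$ be a rounding of the plane map $z\mapsto z^2/|z|$, with $q(0)=0$. It is Lipschitz and has fibres of bounded cardinality. Put $Z_j=G_j\times\Z^2$, and let $f_j$ be the product of the inclusion $G_j\subseteq G_{j+1}$ with $q$. Let $Y$ be the space given by Lemma \ref{lem-real}.

By Lemma \ref{lem-Fub}, the groups $K_*(C^*_f(G_j\times\Z^2,B))$ and $K_*(C^*_f(G_j,C^*_f(\Z^2,B)))$ are naturally isomorphic. Lemma \ref{lem-twist} then shows that every $f_j$ induces zero on the $K$-theory of Roe algebras. So $\varinjlim\mu_{Z_j,B}$ has zero target.

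To compute its source, consider the barycentre maps $P_k(\Z^2)\to\R^2$ and the simplicial map $\R^2\to P_2(\Z^2)$. Their composites are at bounded distance from the identity. So they are mutually inverse up to linear proper homotopy, after increasing $k$. Under these maps $q$ corresponds to $z\mapsto z^2/|z|$, whose class in $KK(C_0(\R^2),C_0(\R^2))=\Z$ is $2$. By Lemma \ref{lem-Rips} and Bott periodicity, $KX_*(Z_j,B)\cong KX_*(G_j,B)$, and $f_j$ acts as twice the map induced by the inclusion. Hence the source of $\varinjlim\mu_{Z_j,B}$ is $\Lambda\otimes\Z[\frac12]$. The theorem follows from \eqref{eq-Lambda} and Lemma \ref{lem-real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Let $Y$ be as in Theorem \ref{thm-Y}. We have $K_1(\mathcal O_{2^n+1})=0$ and $K_0(\mathcal O_{2^n+1})=\Z/2^n$, generated by the unit $1_n$ \cite{Cu}. Thus $K_*(A)$ is $2$-primary torsion, and $\mu_{Y,A}$ is an isomorphism. So is $\mu_{S,A}$, by Lemma \ref{lem-S}.

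Let $e\in\K$ be a rank one projection. The projection $(1_n\otimes e)_n$ lies in $\Au=\prod_\N(A\otimes\K)$. Its class has infinite order, because its $n$th coordinate has order $2^n$. By Theorem \ref{thm-Y}, the map $\mu_{Y,\Au}$ is not injective. By \eqref{eq-cons} and Lemma \ref{lem-S}, neither is $\mu_{S\times Y,A}$.
\end{proof}

\end{document}
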